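\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Finite-size expansion at fixed coupling for multicomponent
two-dimensional Coulomb systems on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a mixture of point ions with arbitrary integer valences on a
closed surface of size $R$ and Euler characteristic $\chi$. In the
Debye--H\"uckel approximation, T\'ellez found that its reduced grand
potential contains the term $(\chi/6)\ln R$. We prove that the exact grand
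potential contains this term at every fixed coupling below a threshold
which does not depend on the surface. No charge symmetry is assumed. We
obtain the large-$R$ expansion to all orders. Its constant term is given by
the determinant of the Laplacian, up to a multiple of $\chi$ which vanishes
with the coupling. For polyhedra with rounded vertices, we prove that
$\chi/6$ is replaced by the Cardy--Peschel sum over the cone angles.
\end{abstract}

\section{Motivation}

This paper deals with classical two-dimensional electrolytes on a closed
surface. Jancovici, Manificat and Pisani~\cite{JMP}, following work of
Forrester~\cite{Forrester}, argued that screening forces the reduced grand
potential $\beta\Omega$ of such a system to contain the term
$(\chi/6)\ln R$. Up to its sign, this is the finite-size correction of a
critical free field~\cite{CP}.

The prediction has been checked in solvable models at the coupling
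$\Gamma=\beta e^2=2$~\cite{JMP,FJ}. At that coupling there are also rigorous
expansions for the one-component plasma on Riemann surfaces; see
\cite{Bourgoin} and its references. On the sphere, the term was derived at
other couplings for the one-component plasma~\cite{JT} and for the
symmetric~\cite{JKS} and asymmetric~\cite{Samaj} two-component plasmas, from
formally resummed Mayer series. T\'ellez~\cite{Tellez}, extending~\cite{TT},
treated an arbitrary mixture on an arbitrary closed surface, in the
Debye--H\"uckel approximation. Screening at weak coupling was proved in flat
space by Brydges, Federbush and Imbrie~\cite{Brydges,BF,Imbrie} and, in two
dimensions, by Yang~\cite{Yang}. Recent results concern the lattice
gas~\cite{DL} and the one-component plasma~\cite{BL}. To our knowledge, none
of these works proves the logarithmic term for a general mixture at a
nonzero coupling, even on the sphere.

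We give such a proof, for all closed surfaces and all sufficiently small
fixed $\Gamma$. There are three obstacles. First, the Debye--H\"uckel
approximation makes an error proportional to the area, which is much larger
than $\ln R$ at any fixed $\Gamma$. Second, without charge symmetry the
sine-Gordon action is complex, so the usual correlation inequalities are not
available. The action also has infinitely many stationary points, and a large
system contains domain walls between them. Third, a cluster expansion cuts
the surface into cells, which hides the covariance on which the result
depends.

In Sec.~\ref{sec:SG} we state the results and write the partition function
as a sum over domain walls, following the idea of~\cite{Brydges,BF}. In
Sec.~\ref{sec:screen} we show that, once the determinant of the Laplacian is
removed, the grand potential is a sum of local terms. The proof combines a
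finite-range decomposition~\cite{Bauerschmidt} with a variational bound in
the spirit of Barashkov and Gubinelli~\cite{BG}. In Sec.~\ref{sec:finite} we
deduce the finite-size expansion by a geometric argument, treat polyhedra,
and recover the formulas of~\cite{Tellez} as $\Gamma\to0$.

\section{Sine-Gordon transformation with domain walls}
\label{sec:SG}

\subsection{Coulomb energy and statement of the results}

Let $(M,g)$ be a smooth connected closed surface, orientable or not, with
area $|M|$, Gaussian curvature $K$ and distance $d$. Let
$0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, and
$\det'(M)$ the zeta-regularized product of the nonzero ones. We write $M_R$
for $(M,R^2g)$.

The Coulomb potential $v$ is the kernel of $2\pi(-\Delta)^{-1}$ on functions
of zero mean. Fix a length $L$ and put
$\hat v(x)=\lim_{y\to x}[v(x,y)+\ln(d(x,y)/L)]$. There are finitely many
species $\alpha$, with charges $z_\alpha e$ and fugacities $\zeta_\alpha>0$.
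The valences $z_\alpha$ are nonzero integers, of both signs, with greatest
common divisor $1$. The energy and the grand partition function are
\begin{gather}
\beta H=\Gamma\sum_{i<j}z_iz_j\,v(x_i,x_j)+\frac\Gamma2\sum_i z_i^2\,\hat v(x_i),\\
\Xi=e^{-\beta\Omega}=\sum_{\sum z_\alpha N_\alpha=0}\ \prod_\alpha
\frac{\zeta_\alpha^{N_\alpha}}{N_\alpha!}\int e^{-\beta H}\prod_i dx_i .
\end{gather}
On the sphere this is exactly the model of~\cite{Tellez}.

We describe the state by an inverse Debye length $\kappa$ and effective
fugacities $n_\alpha$, chosen so that, for some real $\mu$,
\begin{equation}\label{eq:param}
n_\alpha=\zeta_\alpha e^{-z_\alpha\mu}
\Big(\frac{\kappa Le^{\gamma_E}}2\Big)^{\Gamma z_\alpha^2/2},\qquad
\sum_\alpha z_\alpha n_\alpha=0,\qquad
\kappa^2=2\pi\Gamma\sum_\alpha z_\alpha^2n_\alpha .
\end{equation}
Here $\gamma_E$ is Euler's constant. The factors $e^{-z_\alpha\mu}$ do not
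change $\Xi$. Put $\bar n=\sum n_\alpha$.

A solution exists when all $\Gamma z_\alpha^2<4$. Indeed, for given $\kappa$
the second equation selects the $\mu$ which minimizes $\bar n$. Then
$\bar n/\kappa^2$ goes continuously from $\infty$ to $0$ as $\kappa$ goes from
$0$ to $\infty$. If $\Gamma\to0$ at fixed fugacities, then $\kappa^\Gamma\to1$
and the $n_\alpha$ tend to the renormalized fugacities $\zeta_\alpha^*>0$
of~\cite{Tellez}. The following theorem therefore covers any given fugacities
once $\Gamma$ is small.

\begin{theorem}\label{th:smooth}
Fix the valences and $x_*>0$. There is $\Gamma_0>0$ such that, if
$0<\Gamma\le\Gamma_0$ and all $n_\alpha\ge x_*\bar n$, then for every closed
surface $M$ and every $k\ge1$, as $R\to\infty$,
\begin{align}\label{eq:main}
\beta\Omega(M_R)={}&-\beta p\,R^2|M|+\frac\chi6\ln(\kappa R)
-\frac12\ln\frac{\Gamma\det'(M)}{|M|}-a\chi\nonumber\\
&-\sum_{j=1}^{k-1}(\kappa R)^{-2j}\int_MI_j+O\big((\kappa R)^{-2k}\big).
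\end{align}
Each $I_j$ is a polynomial in $K$ and its covariant derivatives, and
$I_1=a_1K^2$. The numbers $p$, $a$ and the coefficients of the $I_j$ do not
depend on $M$. The remainder is uniform in $\Gamma$ and in the composition.
As $\Gamma\to0$,
\begin{equation}\label{eq:limits}
\frac{\beta p-\bar n}{\kappa^2}\to-\frac1{8\pi},\qquad a\to0,\qquad
a_1\to\frac1{120\pi}.
\end{equation}
\end{theorem}

The coefficient of the logarithm changes if the curvature stays concentrated
while the surface grows. A \emph{cap} of angle $\theta=2\pi\gamma$ is a smooth
metric $e^{2\varsigma(|y|)}|dy|^2$ on the plane with
$\varsigma(r)=(\gamma-1)\ln r+\text{const}$ for $r\ge1$. It is a cone with a
rounded tip. Let $\Sigma$ be a closed flat surface with conical points of
angles $\theta_i$, and choose a cap for each of them. For large $t$, let
$\Sigma^t$ be obtained by dilating $\Sigma$ by $t$ and rounding each vertex
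with its cap, which is \emph{not} dilated.

\begin{theorem}\label{th:cone}
Assume the hypotheses of Theorem~\ref{th:smooth}, and enlarge the caps by a
sufficiently large fixed factor. Then, for some $c>0$, as $t\to\infty$,
\begin{equation}
\beta\Omega(\Sigma^t)=-\beta p\,|\Sigma^t|
+\frac1{12}\sum_i\Big(\frac{2\pi}{\theta_i}-\frac{\theta_i}{2\pi}\Big)\ln t
+\mathrm{const}+O(e^{-c\sqrt t}).
\end{equation}
\end{theorem}

This is the cone formula of Cardy and Peschel~\cite{CP} with central charge
$-1$.

Both proofs use an exact symmetry. Under $g\to e^{2\sigma}g$, the potential
changes by $f(x)+f(y)$ for some function $f$, and $\hat v$ changes by
$2f+\sigma$. The function $f$ drops out of the energy of a neutral
configuration. Hence
\begin{equation}\label{eq:conf}
\Xi(e^{2\sigma}g;\zeta_\alpha)
=\Xi\big(g;\zeta_\alpha e^{(2-\Gamma z_\alpha^2/2)\sigma}\big)=:\Xi[\sigma].
\end{equation}
The middle expression defines $\Xi[\sigma]$ for every bounded complex function
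$\sigma$.

\subsection{Gaussian representation}

From now on $\kappa=1$. Put $\eps=2\pi\Gamma$, $w_\alpha=\eps n_\alpha$ and
$U(\phi)=\sum w_\alpha(1-e^{iz_\alpha\phi})$. Let $|\phi|_*$ be the distance
from $\phi\in\mathbb R$ to $2\pi\Z$. We have $\sum w_\alpha z_\alpha=0$ and
$\sum w_\alpha z_\alpha^2=1$, and the valences have no common factor. Therefore
\begin{equation}\label{eq:U}
c|\phi|_*^2\le\re U\le|U|\le C|\phi|_*^2,\qquad |U'|\le C|\phi|_*,\qquad
|U-\phi^2/2|\le C|\phi|^3 .
\end{equation}
Until the end of Sec.~\ref{sec:screen}, the constants $c,C>0$ depend only on
the valences and on $x_*$.

We call a surface \emph{regular at scale $\iota$} if:
\begin{itemize}
\item its injectivity radius is at least $100$, and $|\nabla^kK|\le10^{-4}$ for
$0\le k\le10$;
\item $|B(x,r)|\le4r^3$ for all $r\ge1$;
\item every ball of radius $\iota$ lies in an embedded disk, and
$|M|\le\iota^3$.
\end{itemize}
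For any $M$ and large $R$, the surface $M_R$ is regular at a scale
proportional to $R$. On regular surfaces the Sobolev, Poincar\'e and elliptic
estimates hold uniformly on balls of radius at most $20$. So do the standard
bounds for the heat kernel $p_t$~\cite{CGT,Grigoryan}:
\begin{equation}\label{eq:heat}
p_t(x,y)\le C(1+t^{-1})e^{-d(x,y)^2/5t},\qquad
\tilde p_t(x):=p_t(x,x)-\frac1{4\pi t}-\frac{K(x)}{12\pi}=O(t).
\end{equation}

Let $\mu_0$ be the law of $\phi=\bar\phi+\phi'$, where $\phi'$ is a centered
Gaussian field of covariance $\Gamma v$ and $\bar\phi\in\mathbb R$ has the
measure $d\bar\phi/2\pi$. The sine-Gordon identity is
\begin{equation}\label{eq:SG}
\Xi=\int_{0\le\bar\phi<2\pi}d\mu_0\,
\exp\sum_\alpha\int_M\zeta_\alpha e^{-\Gamma z_\alpha^2\hat v/2}\,
\wick{e^{iz_\alpha\phi}} .
\end{equation}
It follows by expanding the exponential; the integral over $\bar\phi$ imposes
neutrality. The expansion is legitimate because integrals of Wick
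exponentials have all exponential moments~\cite{Frohlich,JSW}. For small
$\Gamma$ this also follows from~\eqref{eq:tal} below, since after a shift $u$ of
the field such an integral is at most a square-integrable variable times
$1+\|u\|_{H^1}$.

Let $A=(1-\Delta)^{1/2}$, and let $\mu_1$ be the Gaussian measure of covariance
$\eps A^{-2}$. Comparing the two measures mode by mode gives
\begin{equation}\label{eq:RN}
d\mu_0=\mathcal N\,e^{\frac1{2\eps}\int\wick{\phi^2}}\,d\mu_1,\qquad
2\ln\mathcal N=\ln\frac\Gamma{|M|}+1+\sum_{n\ge1}
\Big[\frac1{1+\lambda_n}-\ln\frac{1+\lambda_n}{\lambda_n}\Big].
\end{equation}
The quantity $2\ln\mathcal N-\ln(\Gamma/|M|)$ is the derivative at $s=0$ of
\[
\sum_{n\ge0}\big[(1+\lambda_n)^{-s}+s(1+\lambda_n)^{-s-1}\big]
-\sum_{n\ge1}\lambda_n^{-s}.
\]
Writing the first sum as a Mellin transform of
$(1+t)e^{-t}\operatorname{Tr}e^{t\Delta}$, we obtain
\begin{equation}\label{eq:N}
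\ln\mathcal N=\frac12\ln\frac{\Gamma\det'(M)}{|M|}
+\int_M\Big[-\frac1{8\pi}+\frac K{24\pi}
+\frac12\int_0^\infty\frac{dt}t(1+t)e^{-t}\tilde p_t\Big].
\end{equation}

Next we split the massive field into independent layers, as
in~\cite{Bauerschmidt}. Take an even function $\Phi$ with Fourier transform
supported in $[-1,1]$, such that $0\le\Phi(t)\le Ce^{-|t|^{2/3}}$ and
$\int_0^\infty t\Phi\,dt=1$. The squared Fourier transform of a suitable Gevrey
bump function will do. For a length $\Lambda\ge1$, to be fixed later, put
\[
G_j=\int_{j\Lambda}^{(j+1)\Lambda}t\,\Phi(tA)\,dt,\qquad
\nu_j=e^{-\sqrt{j\Lambda}},\qquad \bar\nu=\sum_{j\ge1}\nu_j .
\]
Then $\sum_{j\ge0}G_j=A^{-2}$. The operator $\cos(tA)$ propagates at unit
speed~\cite{CGT}. So $G_j(x,\cdot)$ is supported within distance $(j+1)\Lambda$
of $x$, and depends only on the metric there. Since $A\ge1$, we have, uniformly
in $\Lambda$,
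\begin{equation}\label{eq:G}
\|A^{12}G_j\|\le C\nu_j^3\quad(j\ge1),\qquad
|G_0(x,y)|\le C\big(1+\ln^+(1/d(x,y))\big).
\end{equation}
Let $\psi_j$ be independent Gaussian fields of covariances $\eps G_j$, and
$\E$ their expectation. Only $\psi_0$ is singular. We write
$V_\alpha=\wick{e^{iz_\alpha\psi_0}}$.

The function
$\delta(x)=\lim_{y\to x}[2\pi G_0(x,y)+\ln(e^{\gamma_E}d(x,y)/2)]$ is bounded,
by~\eqref{eq:heat} and~\eqref{eq:G}. Change the Wick ordering
in~\eqref{eq:SG} to that of $\psi_0$ and use~\eqref{eq:param}. In
$\Xi[\sigma]$, the coefficient of the exponential of species $\alpha$ becomes
$w_\alpha(x)/\eps$, where
\begin{equation}\label{eq:w}
w_\alpha(x)=w_\alpha e^{2\sigma-\Gamma z_\alpha^2(\sigma+\delta)/2}
=w_\alpha\big(1+\xi(x)\big)+\eps\,m_\alpha(x),\qquad \xi=e^{2\sigma}-1.
\end{equation}
We assume $\|\sigma\|_\infty\le\sigma_0\le1$. Then $|\xi|\le C\sigma_0$ and
$|m_\alpha|\le C$.

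\subsection{Sum over the stationary points}

A \emph{net} is a set of sites $b\in M$, at mutual distances at least $1$, such
that every point is within distance $3$ of a site. Put $B_b=B(b,4)$, and call
two sites neighbors if their balls meet. Fix a smooth $\eta\ge0$ equal to $1$
on $[0,3]$ and supported in $[0,4)$. Define the partition of unity
$\eta_b=\eta(d(\cdot,b))/\sum_{b'}\eta(d(\cdot,b'))$ and the averages
$\langle\phi\rangle_b=\int\eta_b\phi/\int\eta_b$. Fix also a smooth even
$\Theta\ge0$, equal to $1$ on $[-1,1]$, supported in $[1-2\pi,2\pi-1]$, with
$\sum_{n\in\Z}\Theta(\cdot-2\pi n)=1$.

Insert into~\eqref{eq:SG} the identity
\[
1=\sum_{(h_b)}\prod_b\Theta(\langle\phi\rangle_b-h_b),\qquad h_b\in2\pi\Z .
\]
Summing over a common shift of the $h_b$ extends the integral over $\bar\phi$
to $\mathbb R$. What remains is a sum over the differences
$k_{b'b}=h_{b'}-h_b$ between neighbors. In each term we translate the field by
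$h=\sum h_b\eta_b$ and then use~\eqref{eq:RN}. On $B_b$ we have
$h-h_b=h^b:=\sum_{b'}k_{b'b}\eta_{b'}$. The result is
\begin{equation}\label{eq:rep}
\Xi[\sigma]=\mathcal Ne^Q\sum_k\E\prod_bF_b\Big(\sum_{j\ge1}\psi_j\Big),\qquad
Q=\int_M\Big[\sum_\alpha\frac{w_\alpha(x)}\eps-\frac12\sum_{j\ge1}G_j(x,x)\Big].
\end{equation}
Here, for a smooth real function $\varphi$, we have set
$F_b(\varphi)=\Theta(\langle\psi_0+\varphi+h^b\rangle_b)\,e^{W_b(\varphi)}$ and
\begin{align}\label{eq:Wb}
\eps W_b(\varphi)=\int\eta_b\Big[&\sum_\alpha w_\alpha(x)
\big(V_\alpha e^{iz_\alpha(\varphi+h)}-1\big)
+\tfrac12\wick{\psi_0^2}+\psi_0\varphi+\tfrac12\varphi^2\nonumber\\
&-\nabla h\cdot\nabla(\psi_0+\varphi)-\tfrac12|\nabla h|^2\Big].
\end{align}

The condition that $k$ be a family of differences is not local. Call $k$ a
\emph{cocycle} if it is antisymmetric, takes values in $2\pi\Z$, and satisfies
$k_{bb'}+k_{b'b''}=k_{bb''}$ whenever the three balls have a common point. The
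functions $h^b$ then define a map $h:M\to\mathbb R/2\pi\Z$, and $F_b$ still
makes sense. A cocycle is a family of differences exactly when the vector
$[k]$ of winding numbers of $h$, along generators of $\pi_1(M)$, vanishes. Thus
\begin{equation}\label{eq:Z}
\Xi[\sigma]=\mathcal Ne^Q\int\mathcal Z_\vartheta\,d\vartheta,\qquad
\mathcal Z_\vartheta=\sum_{\text{cocycles }k}e^{i\vartheta\cdot[k]}\,
\E\prod_bF_b ,
\end{equation}
where $d\vartheta$ is the normalized measure on a torus. Put
$\omega_b=\sum_{b'}k_{b'b}^2$, and call $b$ a \emph{wall site} if
$\omega_b\ne0$. Note that $\|h^b\|_{C^3(B_b)}^2\le C\omega_b$.

\section{Screening at fixed coupling}
\label{sec:screen}

\subsection{Stability estimate}

Let $F_{b,j}=F_b(\psi_1+\cdots+\psi_j)$, and $f_{b,j}=F_{b,j}-F_{b,j-1}$ for
$j\ge1$. Put $f_{b,0}=F_{b,0}$ at wall sites and $f_{b,0}=F_{b,0}-1$ elsewhere.
Then
\begin{equation}\label{eq:tele}
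F_b=1_{\{\omega_b=0\}}+\sum_{j\ge0}f_{b,j}.
\end{equation}

\begin{lemma}\label{lem:stab}
Suppose that $1/\Lambda$, $\sigma_0$ and $\eps$ are below a small constant. Let
$k$ be a cocycle, $X$ a set of sites containing its wall sites, and $j_b\ge0$
integers. Then
\begin{equation}
\E\prod_{b\in X}|f_{b,j_b}|\le\prod_{b\in X}Cs_b\,e^{-c\omega_b/\eps}.
\end{equation}
Here $s_b=\nu_{j_b}$ at wall sites and
$s_b=\min(\nu_{j_b},\sigma_0+\eps^{1/4})$ elsewhere. The constants do not
depend on $\Lambda$, $\sigma_0$ or $\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Gaussian inequality.} We use the dual form of Talagrand's
transport inequality~\cite{Talagrand,BobkovGotze}. For a standard Gaussian
vector, and a function $J$ bounded below,
\begin{equation}\label{eq:tal}
F(\mathbf x+\mathbf y)\le J(\mathbf x)+\tfrac12|\mathbf y|^2
\ \text{ for all }\mathbf x,\mathbf y
\quad\Longrightarrow\quad \E e^F\le e^{\E J}.
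\end{equation}
We apply it to $F=\ln\prod|f_{b,j_b}|$, which involves finitely many layers.
Project each layer on finitely many eigenfunctions of $\Delta$, and use the
Wick ordering of the projected $\psi_0$. The projected Wick products are
conditional expectations of the original ones. The second-moment bounds below
are therefore uniform, and Fatou's lemma removes the projection at the end.

A shift $\mathbf y=(\mathbf y_0,\mathbf y_1,\dots)$ adds a smooth real function
$u_j$ to $\psi_j$. By $A^2G_0\le1$ and~\eqref{eq:G},
\begin{equation}\label{eq:shift}
\|u_0\|_{H^1}^2=\|Au_0\|_2^2\le\eps|\mathbf y_0|^2,\qquad
\|A^4u_j\|_2^2\le C\eps\nu_j^3|\mathbf y_j|^2\quad(j\ge1).
\end{equation}
In~\eqref{eq:Wb}, adding $u_0$ to $\psi_0$ is the same as adding it to
$\varphi$. We must therefore estimate $F_b(\varphi)$ at $\varphi=u_0$ if
$j_b=0$, and otherwise on the segment
\begin{equation}\label{eq:segment}
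\varphi=u_0+\sum_{1\le i<j_b}(\psi_i+u_i)+t(\psi_{j_b}+u_{j_b}),
\qquad 0\le t\le1.
\end{equation}

For $m=1,2,3$, let $\eps^{m/2}Z_{\alpha,m}$ be the part of $V_\alpha$ of Wick
degree at least $m$. By~\eqref{eq:G}, for $x,y\in B_b$,
\[
|\E Z_{\alpha,m}(x)\overline{Z_{\alpha,m}(y)}|
\le|z_\alpha^2G_0(x,y)|^me^{\eps z_\alpha^2|G_0(x,y)|}\le Cd(x,y)^{-1/2}.
\]
The covariance of $\eps^{-1/2}\psi_0$ obeys the same final bound. Let $Z$ range
over all these fields, and let $\varpi$ range over the bounded functions $1$,
$m_\alpha$ and $\xi/\sigma_0$ (omitted if $\sigma_0=0$). Define
\begin{align*}
Y_b&=1+\sum_{Z,\varpi}\|A^{-1/2}(1_{B_b}\varpi Z)\|_2^2
+\frac1\eps\sum_{j\ge1}\nu_j^{-2}\|\psi_j\|_{C^1(B_b)}^2,\\
S_b&=Y_b+\frac1\eps\Big[\omega_b+\|u_0\|_{H^1(B_b)}^2
+\sum_{j\ge1}\nu_j^{-2}\|u_j\|_{C^1(B_b)}^2\Big].
\end{align*}
The variable $Y_b$ does not depend on the shift. The kernel of $A^{-1}$ is at
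most $C/d(x,y)$. Together with \eqref{eq:G}, \eqref{eq:shift} and the local
embedding $H^4\subset C^1$, this gives
\begin{equation}\label{eq:S}
\E Y_b\le C,\qquad
\sum_{b\in X}S_b\le\sum_{b\in X}(Y_b+\omega_b/\eps)+C|\mathbf y|^2.
\end{equation}
By duality and interpolation, for $f$ supported in $B_b$,
\begin{equation}\label{eq:dual}
\Big|\int\varpi Zf\Big|\le Y_b^{1/2}\|f\|_2^{1/2}\|f\|_{H^1}^{1/2}.
\end{equation}

\emph{Step 2: bounds at one site.} Put $e_\alpha=e^{iz_\alpha(\varphi+h)}-1$.
The norms of $\varphi$ and $e_\alpha$ in $H^1(B_b)$ are at most
$C\sqrt{\eps S_b}$, and
$\|\varphi-u_0\|_{C^1(B_b)}\le2\bar\nu\sqrt{\eps S_b}$. Introduce
\[
\W_b(\varphi)=\int\eta_b\big[-U(\varphi+h)+\tfrac12\varphi^2
-\nabla h\cdot\nabla\varphi-\tfrac12|\nabla h|^2\big].
\]
The two sum rules for the $w_\alpha$ imply
\[
\sum w_\alpha(V_\alpha-1)=\eps\sum w_\alpha Z_{\alpha,2}
=-\tfrac12\wick{\psi_0^2}+\eps^{3/2}\sum w_\alpha Z_{\alpha,3}.
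\]
Using~\eqref{eq:w}, we find
\begin{align}\label{eq:split}
\eps W_b={}&\W_b(\varphi)+\int\eta_b\Big[\sum w_\alpha
\big(\eps^{3/2}Z_{\alpha,3}+\eps^{1/2}Z_{\alpha,1}e_\alpha\big)
+\psi_0\varphi-\nabla h\cdot\nabla\psi_0\Big]\nonumber\\
&+\int\eta_b\,\xi\Big[-U(\varphi+h)+\sum w_\alpha
\big(\eps Z_{\alpha,2}+\eps^{1/2}Z_{\alpha,1}e_\alpha\big)\Big]\nonumber\\
&+\eps\int\eta_b\sum m_\alpha
\big[e_\alpha+\eps^{1/2}Z_{\alpha,1}(1+e_\alpha)\big].
\end{align}
By~\eqref{eq:U} and~\eqref{eq:dual}, the three integrals are at most
$C\eps\sqrt{Y_bS_b}$, $C\sigma_0\eps S_b$ and $C\eps^{3/2}S_b$. In the first one
we have integrated the last term by parts. Also
$|\W_b(\varphi)-\W_b(u_0)|\le C\bar\nu\eps S_b$. Hence
\begin{equation}\label{eq:reW}
\re W_b\le\eps^{-1}\re\W_b(u_0)+C\sqrt{Y_bS_b}
+C(\bar\nu+\sigma_0+\sqrt\eps)S_b.
\end{equation}

If $b$ is not a wall site, then $h^b=0$ and there are further cancellations.
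We have $|\W_b(\varphi)|\le C(\eps S_b)^{3/2}$ by~\eqref{eq:U}, and
\[
\eps^{1/2}\sum w_\alpha Z_{\alpha,1}e_\alpha+\psi_0\varphi
=\eps\sum w_\alpha Z_{\alpha,2}e_\alpha+\psi_0\big(\varphi-U'(\varphi)\big).
\]
The function $\varphi-U'(\varphi)$ is $O(\varphi^2)$ and is Lipschitz in
$\varphi$. Its norm is thus at most $C\eps S_b$ in $L^2(B_b)$ and
$C\sqrt{\eps S_b}$ in $H^1(B_b)$. Applying~\eqref{eq:dual}, we get at such a site
\begin{equation}\label{eq:small}
|W_b|\le C(\sigma_0+\eps^{1/4})S_b^{3/2},\qquad
|1-\Theta|\le C\sqrt{\eps S_b}.
\end{equation}

Finally, at any site, along the segment~\eqref{eq:segment},
\[
\eps\,\partial_tW_b=\int\eta_b\Big[\Big(\sum iz_\alpha w_\alpha(x)
\big[1+e_\alpha+\eps^{1/2}Z_{\alpha,1}(1+e_\alpha)\big]
+\psi_0+\varphi\Big)\dot\varphi-\nabla h\cdot\nabla\dot\varphi\Big].
\]
Here $\sum z_\alpha w_\alpha(x)=O(\eps)$ and
$\|\dot\varphi\|_{C^1(B_b)}\le2\nu_{j_b}\sqrt{\eps S_b}$. Therefore
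$|\partial_tW_b|+|\partial_t\Theta|\le C\nu_{j_b}S_b^{3/2}$. We combine this
with~\eqref{eq:small} and the inequality
$|\Theta e^W-1|\le|1-\Theta|+\Theta|W|\max(1,e^{\re W})$. In all cases,
\begin{equation}\label{eq:f}
|f_{b,j_b}|\le Cs_bS_b^{3/2}\max\Big\{1_{\{\omega_b=0\}},\
\max_\varphi e^{\re W_b(\varphi)}\Big\}.
\end{equation}
The inner maximum is over those $\varphi$ of Step~1 for which
$\langle\psi_0+\varphi+h^b\rangle_b$ lies in the support of $\Theta$. It is zero
if there are none.

\emph{Step 3: the cost of the walls.} Let $X'\subset X$ be the set of sites
where the second entry attains the maximum in~\eqref{eq:f}. We may suppose that
no $f_{b,j_b}$ vanishes. Then $X'$ contains all wall sites, and an allowed
$\varphi$ exists at each site of $X'$. Since $\eta_b\nabla h=0$ at non-wall
sites,
\begin{align*}
\mathcal E&:=\tfrac12\|u_0\|_{H^1}^2-\sum_{b\in X'}\re\W_b(u_0)\\
&=\tfrac12\int|\nabla(u_0+h)|^2+\sum_{b\in X'}\int\eta_b\re U(u_0+h)
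+\tfrac12\sum_{b\notin X'}\int\eta_bu_0^2 .
\end{align*}
Put $D_b=\int_{B(b,12)}|\nabla(u_0+h)|^2$ and
$\bar u_b=\langle u_0+h^b\rangle_b$. For $b\in X'$, the number $\bar u_b$ is
within $C\sqrt{\eps Y_b}+C\bar\nu\sqrt{\eps S_b}$ of the support of $\Theta$. On
that support $|\phi|\le C|\phi|_*$. So \eqref{eq:U} and the Poincar\'e
inequality give
\[
\bar u_b^2\le C\Big[\int\eta_b\re U(u_0+h)+D_b+\eps Y_b+\eps\bar\nu^2S_b\Big].
\]
If $k_{b'b}\neq0$, both sites are in $X'$. The Poincar\'e inequality for a real
lift of $u_0+h$ to $B(b,12)$ then gives
$|k_{b'b}+\bar u_{b'}-\bar u_b|^2\le CD_b$. This controls $\sum\omega_b$. Moreover
$\|\nabla h\|_2^2\le C\sum\omega_b$ and
$\int\eta_bu_0^2\le C(\bar u_b^2+D_b+\omega_b)$. Summing, we obtain
\[
\|u_0\|_{H^1}^2+\sum_b\omega_b\le C\mathcal E
+C\eps\sum_{b\in X}(Y_b+\bar\nu^2S_b).
\]
By~\eqref{eq:shift}, there is thus a constant $c_1\in(0,\frac12)$ such that
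\begin{equation}\label{eq:coerc}
\frac1\eps\sum_{b\in X'}\re\W_b(u_0)\le(\tfrac12-c_1)|\mathbf y|^2
-\frac{c_1}\eps\sum_b\omega_b+C\sum_{b\in X}(Y_b+\bar\nu^2S_b).
\end{equation}

\emph{Step 4: conclusion.} For any $c_2>0$ we have
$\frac32\ln S_b+C\sqrt{Y_bS_b}\le c_2S_b+C(c_2)Y_b$. Take the logarithm
of~\eqref{eq:f}, sum over $X$, and use~\eqref{eq:reW} and~\eqref{eq:coerc}. The
total coefficient of $\sum S_b$ is at most
$c_2+C(\bar\nu+\sigma_0+\sqrt\eps)$. We make it so small that,
by~\eqref{eq:S}, it uses at most half of the two terms containing $c_1$. Then
\[
F(\mathbf x+\mathbf y)\le\tfrac12|\mathbf y|^2
+\sum_{b\in X}\Big[\ln s_b+CY_b-\frac{c_1\omega_b}{2\eps}\Big].
\]
The lemma follows from~\eqref{eq:tal} and $\E Y_b\le C$.
\end{proof}

\subsection{Cluster expansion}

We remove the determinant and the ideal gas term by setting
\begin{equation}\label{eq:Fdef}
\F[\sigma]=\ln\Xi[\sigma]-\frac12\ln\frac{\Gamma\det'(M)}{|M|}
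-\bar n\int_Me^{2\sigma},\qquad \F(M)=\F[0].
\end{equation}

\begin{proposition}\label{prop:local}
There are constants $\Gamma_0,\sigma_0,\iota_0>0$ with the following property.
Let $\Gamma\le\Gamma_0$, let $M$ be regular at a scale $\iota\ge\iota_0$, and
choose a net. Then $\F[\sigma]$ is analytic for $\|\sigma\|_\infty<\sigma_0$, and
\begin{equation}\label{eq:local}
\F[\sigma]=\sum_br_b[\sigma]+O(e^{-c\sqrt\iota}),\qquad |r_b|\le C,\qquad
|r_b-r_b^\rho|\le Ce^{-c\sqrt\rho}
\end{equation}
for $\iota_0\le\rho\le\iota$. The functions $r_b$ and $r_b^\rho$ are analytic in
$\sigma$. The value of $r_b^\rho$ is determined by the ball $B(b,\rho)$, together
with the net and $\sigma$ on it, up to isometry.
\end{proposition}

\begin{proof}
Insert~\eqref{eq:tele} into~\eqref{eq:Z} and expand the product. The sums
converge absolutely by Lemma~\ref{lem:stab}. Call two terms $(b,j)$ and
$(b',j')$ \emph{linked} if
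\[
d(b,b')\le(\min(j,j')+1)\Lambda+8 .
\]
The minimum appears because the two terms share only the layers $\psi_i$ with
$i\le\min(j,j')$, and $\psi_i$ has range $(i+1)\Lambda$. Two families of terms
with no link between them are therefore independent.

A \emph{polymer} $X$ is a set of terms, at distinct sites, which is connected
by links. Two polymers are compatible if no link joins them. The two ends of a
nonzero $k_{bb'}$ are linked wall sites. So a cocycle splits uniquely into
cocycles carried by the polymers, and $[k]$ is additive. Thus
$\mathcal Z_\vartheta$ is the partition function of a gas of compatible
polymers with activities
\[
\mathcal A_\vartheta(X)=\sum_ke^{i\vartheta\cdot[k]}\,
\E\prod_{(b,j)\in X}f_{b,j}.
\]
The sum is over cocycles whose wall sites are sites of $X$. Each site has
boundedly many neighbors, so the lemma gives
\begin{equation}\label{eq:activity}
|\mathcal A_\vartheta(X)|\le\prod_{(b,j)\in X}\nu_j',\qquad
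\nu_j'=C\min(\nu_j,\sigma_0+\eps^{1/4}).
\end{equation}
The activities are analytic in $\sigma$, by this bound and Morera's theorem.

Put $\ell_j=\frac12\sqrt{(j+1)\Lambda}$, and extend $\ell$ additively to polymers
and to sets of polymers. The Koteck\'y--Preiss theorem~\cite{KP} assumes that,
for every polymer $X$,
\begin{equation}\label{eq:KP}
\sum_{X'\text{ incompatible with }X}|\mathcal A_\vartheta(X')|\,
e^{|X'|+\ell(X')}\le|X|.
\end{equation}
It concludes that
$\ln\mathcal Z_\vartheta=\sum_{\mathcal C}\mathcal T_\vartheta(\mathcal C)$, a sum
over clusters of polymers. The weight of a cluster depends only on the
activities of its members, and the sum of
$|\mathcal T_\vartheta(\mathcal C)|e^{\ell(\mathcal C)}$ over clusters
incompatible with $X$ is at most $|X|$.

A given term is linked to at most $C((j+1)\Lambda)^3$ terms of index $j$.
Choose first $\Lambda$ large, and then $\sigma_0$ and $\Gamma_0$ small, so that
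\[
C\sum_{j\ge0}((j+1)\Lambda)^3\,\nu_j'\,e^{1+\ell_j}\le e^{-1}.
\]
The first choice controls the terms $j\ge1$, and the second controls $j=0$. Let
$T_n$ be the sum of $\prod\nu_j'e^{1+\ell_j}$ over polymers of at most $n$ terms
linked to a given term, maximized over that term. Removing one linked term
from such a polymer leaves polymers linked to the removed term. Hence
$T_{n+1}\le e^{-1}e^{T_n}$, so $T_n\le1$ for all $n$. This
proves~\eqref{eq:KP}.

A cluster containing the site $b$ is incompatible with the polymer
$\{(b,0)\}$. The cluster, and all the geometry which determines its weight at
$\vartheta=0$, lie within distance $C\ell(\mathcal C)^2$ of $b$. So the clusters
containing $b$ which are not determined by $B(b,\rho)$ have total weight at
most $Ce^{-c\sqrt\rho}$.

A cocycle supported in an embedded disk has $[k]=0$, because any loop can be
deformed to avoid the disk. Hence only clusters of diameter at least $\iota/2$
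depend on $\vartheta$. It follows that
\[
\ln\int\mathcal Z_\vartheta\,d\vartheta=\ln\mathcal Z_0+O(|M|e^{-c\sqrt\iota}),
\]
and the factor $|M|\le\iota^3$ is absorbed by decreasing $c$. For real $\sigma$
this is the real logarithm, since the symmetry $(\psi,k)\to(-\psi,-k)$ makes
$\mathcal A_0$ real.

To define $r_b$, share each weight $\mathcal T_0(\mathcal C)$ equally among the
sites of $\mathcal C$. Then add the integrals against $\eta_b$ of the densities
of $Q-\bar n\int e^{2\sigma}$ and of the last term of~\eqref{eq:N}. These
densities are bounded, by~\eqref{eq:w}, \eqref{eq:G} and~\eqref{eq:heat}.

To define $r_b^\rho$, keep only the clusters and the terms $G_j(x,x)$ which are
determined by $B(b,\rho)$. In~\eqref{eq:N}, replace $p_t$ by the Dirichlet heat
kernel of $B(b,\rho/2)$. By~\eqref{eq:heat} and the maximum principle, this
changes $p_t(x,x)$ by at most $Ce^{-c\rho^2/t}$, and the integral over $t$ by at
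most $Ce^{-c\rho}$.
\end{proof}

\section{Finite-size corrections}
\label{sec:finite}

We now fix $\Gamma_0$ as in Proposition~\ref{prop:local}. In this section
constants may also depend on the undilated surface. They remain uniform in
$\Gamma\le\Gamma_0$ and in the composition.

\subsection{Response to a conformal change of the metric}

Let $\D_M[\sigma](f)=\partial_t\F[\sigma+tf]\big|_{t=0}$, for
$\|\sigma\|_\infty\le\sigma_0/2$. If $f$ is supported in $B(x,2)$, then
$r_b^\rho$ does not depend on $f$ for $\rho<d(b,x)-2$. By Cauchy's estimate, the
site $b$ contributes at most
$Ce^{-c\sqrt{\min(d(b,x),\iota)}}\|f\|_\infty$. In particular
$|\D_M[\sigma](f)|\le C\|f\|_\infty$.

Suppose that $(M,\sigma)$ and $(M',\sigma')$ are regular at scales at least
$\rho$ and agree on $B(x,\rho)$. We can choose nets which agree on
$B(x,\rho/2)$. Then~\eqref{eq:local} gives
\begin{equation}\label{eq:Dlocal}
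|\D_M[\sigma](f)-\D_{M'}[\sigma'](f)|\le Ce^{-c\sqrt\rho}\|f\|_\infty .
\end{equation}
On flat square tori of increasing size, $\D$ therefore converges to a bounded
analytic functional $\D_\infty[\sigma](f)$ on the plane. Take $x=0$, and denote
its $n$th differential at $\sigma=0$ by $\D^{(n)}$. By~\eqref{eq:Dlocal} and
Cauchy's estimate,
\begin{equation}\label{eq:multi}
|\D^{(n)}(\sigma_1,\dots,\sigma_n;f)|\le C_ne^{-c\sqrt\rho}\,\|f\|_\infty
\prod_i\|\sigma_i\|_\infty
\end{equation}
if one of the $\sigma_i$ vanishes on $B(0,\rho)$. Decomposing the $\sigma_i$ into
dyadic annuli, we see that $\D^{(n)}$ extends to arguments of polynomial
growth.

Now fix $(M,g)$ and a smooth real function $\sigma$ on $M$. On $M_R$ write
$\sigma=\int f_x\,dx$, where
\[
f_x(y)=\sigma(y)\,\eta(4d(x,y))\Big/\int\eta(4d(x',y))\,dx'
\]
is supported in $B(x,1)$. Choose an orthonormal frame at $x$, and a complex
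isothermal coordinate adapted to it, so that $g=e^{2\varsigma(y)}|dy|^2$. A
holomorphic change of coordinate removes the monomials $y^m$ and $\bar y^m$
from the Taylor expansion of $\varsigma$, up to any given order. The remaining
coefficients are then universal polynomials in $K$ and its covariant
derivatives at $x$, and $\varsigma=-K(x)|y|^2/4+\cdots$.

Near $x$, the metric of $M_R$ is $e^{2\varsigma(y/R)}|dy|^2$. Let $\sigma_R$ be
$\varsigma(y/R)$, cut off smoothly between $|y|=R^{1/2}$ and $|y|=2R^{1/2}$. Then
$\|\sigma_R\|_\infty=O(1/R)$. Put the metric $e^{2\sigma_R}|dy|^2$ on a square
torus of side $10R^{1/2}$. We compare $M_R$ with this torus
by~\eqref{eq:Dlocal}, pass to the flat metric by~\eqref{eq:conf}, and
use~\eqref{eq:Dlocal} again. This gives
\[
\D_{M_R}[0](f_x)=\D_\infty[\sigma_R](f_x)+O(e^{-cR^{1/4}}).
\]

Expand the right-hand side in powers of $\sigma_R$. Then expand $\sigma_R$ and
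$f_x$ in powers of $1/R$. By~\eqref{eq:multi}, the cutoff has a negligible
effect, and a Taylor remainder $O(R^{-m}|y|^m)$ contributes $O(R^{-m})$. We
obtain an asymptotic series in $1/R$, uniformly in $x$.

The coefficient of $R^{-m}$ is a universal polynomial in the covariant
derivatives of $K$ and $\sigma$ at $x$. It is linear in $\sigma$ and has weight
$m$, where $K$ has weight $2$ and each derivative has weight $1$. It does not
depend on the frame, because the left-hand side does not. Reversing the frame
shows that odd weights are absent. The only invariants of weight $2$ are
$K\sigma$ and $\Delta\sigma$, and the latter has zero integral.

We integrate over $x$, and account for the determinant in~\eqref{eq:Fdef} by
Polyakov's formula~\cite{Polyakov,OPS},
\begin{equation}\label{eq:polyakov}
\frac d{dt}\Big|_{t=0}\ \frac12\ln\frac{\det'(M,e^{2t\sigma}g)}
{|(M,e^{2t\sigma}g)|}=-\frac1{12\pi}\int_MK\sigma .
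\end{equation}
The result is
\begin{align}\label{eq:response}
\frac d{dt}\Big|_{t=0}\F(M,R^2e^{2t\sigma}g)
={}&2PR^2\int_M\sigma+\lambda\int_MK\sigma\nonumber\\
&+\sum_{j=1}^{k-1}R^{-2j}\int_M\mathcal P_j(g,\sigma)+O(R^{-2k}).
\end{align}
The numbers $P$ and $\lambda$, and the polynomials $\mathcal P_j$ of weight
$2j+2$, do not depend on $M$. The remainder is uniform along compact smooth
families of metrics.

The choice $\sigma=1$ gives $R\partial_R\F(M_R)$. Integrating in $R$, we find
\begin{equation}\label{eq:pre}
\F(M_R)=PR^2|M|+2\pi\lambda\chi\ln R+D(M,g)
+\sum_{j=1}^{k-1}R^{-2j}\int_MI_j+O(R^{-2k}),
\end{equation}
with $I_j=-\mathcal P_j(g,1)/2j$ and an integration constant $D(M,g)$. The
invariants of weight $4$ are $K^2$ and $\Delta K$, so we may take $I_1=a_1K^2$.
Next integrate~\eqref{eq:response} along a family $g_t=e^{2\sigma_t}g$ and let
$R\to\infty$. This gives
\begin{equation}\label{eq:Dvar}
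\frac d{dt}D(M,g_t)=\lambda\int_{(M,g_t)}K\,\partial_t\sigma_t .
\end{equation}
It remains to show that $\lambda=0$ and $D=a\chi$.

\subsection{A covariant local formula, and polyhedra}

We remove the dependence on the net by choosing it at random. Take
independent Poisson processes of unit intensity on $M$, one for each of $n$
rounds. In each round, accept a point if there is no other point of that round,
and no previously accepted point, within distance $1$.

If a ball of radius $2$ contains no accepted point, the next round puts one
there with probability at least $c$. So the accepted points form a net, except
with probability $O(|M|e^{-cn})$. Whether a point is accepted depends only on
the Poisson points within distance $n$ of it.

Use~\eqref{eq:local} with $\rho=n$ and $\sigma=0$. Replace $r_b^n$ by zero unless
every point of $B(b,n+3)$ is within distance $3$ of an accepted point. When
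this condition holds, the accepted set can be completed to a net without
change in $B(b,n)$, so $r_b^n$ is defined. Spread $r_b^n$ uniformly over
$B(b,1)$, sum over $b$, and take the expectation. This defines a density
$\varrho_n(x)$ which depends only on the isometry class of the pointed ball
$B(x,3n)$. For $\iota_0\le n\le\iota$ it satisfies
\begin{equation}\label{eq:cov}
\F(M)=\int_M\varrho_n+O(|M|^2e^{-c\sqrt n}).
\end{equation}

Let $P_n$ be the value of $\varrho_n$ for a Euclidean ball.
Applying~\eqref{eq:cov} with $n$ and $n+1$ to a flat torus of side $10n$ shows
that $P_n$ converges, with an error $O(e^{-c\sqrt n})$. Comparing
with~\eqref{eq:pre}, we see that the limit is $P$ and that
\begin{equation}\label{eq:torus}
D=0\quad\text{for every flat torus.}
\end{equation}

For a cap, let $d_n$ be the integral of $\varrho_n-P_n$ over the infinite
rounded cone. The integrand vanishes farther than $Cn$ from the rounded part.
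Let $M$ be a regular rounded polyhedron, and let $n$ be small compared with the
size of its flat part. Away from the caps the balls $B(x,3n)$ are Euclidean,
so
\begin{equation}\label{eq:poly}
\F(M)=P|M|+\sum_id_n(\text{cap}_i)+O(|M|^2e^{-c\sqrt n}).
\end{equation}

The surfaces $\Sigma^t$ form a conformal family $e^{2\sigma_t}g$. We compute the
integral which appears in~\eqref{eq:polyakov} and~\eqref{eq:Dvar}. Near a
vertex of angle $2\pi\gamma$, in a fixed conformal coordinate $y$, the metric is
$e^{2\varsigma(r)}t^{2/\gamma}|dy|^2$ with $r=t^{1/\gamma}|y|$. Put
$q=r\varsigma'(r)$, which goes from $0$ to $\gamma-1$. Then
$t\partial_t\sigma_t=(1+q)/\gamma$, and the curvature measure is $-2\pi\,dq$.
Since $K=0$ outside the caps,
\begin{equation}\label{eq:coneint}
\int_{\Sigma^t}K\,t\partial_t\sigma_t
=-\sum_i\frac{2\pi}{\gamma_i}\int_0^{\gamma_i-1}(1+q)\,dq
=\pi\sum_i\Big(\frac1{\gamma_i}-\gamma_i\Big).
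\end{equation}

We can now prove Theorem~\ref{th:cone}, with $\beta p=\bar n+P$. Once the caps
are enlarged, $\Sigma^t$ is regular at a scale proportional to $t$.
Apply~\eqref{eq:poly} with $n=\lfloor ct\rfloor$ and with $n+1$. The difference
shows that $\sum_id_n(\text{cap}_i)$ converges, with an error
$O(e^{-c\sqrt n})$. Thus
\[
\F(\Sigma^t)=P|\Sigma^t|+\text{const}+O(e^{-c\sqrt t}).
\]
By~\eqref{eq:polyakov} and~\eqref{eq:coneint},
\[
\frac12\ln\frac{\det'(\Sigma^t)}{|\Sigma^t|}
=-\frac1{12}\sum_i\Big(\frac1{\gamma_i}-\gamma_i\Big)\ln t+\text{const}.
\]
Substituting both in~\eqref{eq:Fdef} proves Theorem~\ref{th:cone}.

\subsection{The logarithmic and constant terms}

Let $\Sigma$ be a regular tetrahedron, which has four vertices with
$\gamma_i=1/2$. Dilate the whole of $\Sigma^t$, caps included, by $R$.
Apply~\eqref{eq:poly} with $n=\lfloor R^{1/2}\rfloor$. The sum over the caps does
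not depend on $t$, and the error tends to zero as $R\to\infty$. Hence
$D(\Sigma^t)$ does not depend on $t$. On the other hand, \eqref{eq:Dvar}
and~\eqref{eq:coneint} give $t\partial_tD(\Sigma^t)=6\pi\lambda$. Therefore
\begin{equation}
\lambda=0 ,
\end{equation}
and by~\eqref{eq:Dvar} the constant $D$ is a conformal invariant.

Every conformal class contains a flat metric with conical points of any
prescribed angles satisfying $\sum(2\pi-\theta_i)=2\pi\chi$~\cite{Troyanov}. It is
found by solving a linear Poisson equation, so orientability plays no role.
Choose $m_+$ angles equal to $\pi$ and $m_-$ equal to $3\pi$, with
$m_+-m_-=2\chi$. Round them with two fixed caps, which does not change the
conformal class. Let $d_\pm(R)$ be the values of $d_n$, with
$n=\lfloor R^{1/2}\rfloor$, for these two caps dilated by $R$.
By~\eqref{eq:poly},
\[
D(M,g)=\lim_{R\to\infty}\big[m_+d_+(R)+m_-d_-(R)\big].
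\]
The sphere, with $m_+=4$ and $m_-=0$, shows that $d_+(R)$ has a limit, which we
call $a/2$. The conformal class of a flat torus, with $m_+=m_-=1$, shows
by~\eqref{eq:torus} that $d_-(R)\to-a/2$. Thus $D(M,g)=a\chi$ for every closed
surface.

Finally, \eqref{eq:polyakov} with constant $\sigma$ gives
\[
\frac12\ln\frac{\det'(M_R)}{|M_R|}=\frac12\ln\frac{\det'(M)}{|M|}-\frac\chi6\ln R.
\]
Together with~\eqref{eq:Fdef} and~\eqref{eq:pre}, this proves the
expansion~\eqref{eq:main}.

\subsection{The Debye--H\"uckel limit and the equation of state}

Let $\Gamma\to0$ on a fixed regular surface, with $\sigma=0$. We may take
$\sigma_0=0$ in~\eqref{eq:activity}. Then $\sum_j\nu_j'\to0$, so
$\mathcal Z_\vartheta\to1$ uniformly in $\vartheta$. By~\eqref{eq:w},
\[
Q-\bar n|M|\to-\int_M\Big[\frac\delta{4\pi}+\frac12\sum_{j\ge1}G_j(x,x)\Big]
=-\frac12\int_M\int_0^\infty e^{-t}\Big(\frac K{12\pi}+\tilde p_t\Big)dt.
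\]
Adding~\eqref{eq:N}, we obtain
\begin{equation}\label{eq:DH}
\lim_{\Gamma\to0}\F(M)=-\frac{|M|}{8\pi}
+\frac12\int_M\int_0^\infty\frac{dt}t\,e^{-t}\,\tilde p_t .
\end{equation}
The next heat coefficient is given by
$\int\tilde p_t=\frac t{60\pi}\int K^2+O(t^2)$. So on $M_R$ the right-hand side
of~\eqref{eq:DH} equals
\[
-\frac{R^2|M|}{8\pi}+\frac1{120\pi R^2}\int_MK^2+O(R^{-4}).
\]
The coefficients and the remainder in~\eqref{eq:pre} are bounded uniformly in
$\Gamma$. Any limit point of the coefficients as $\Gamma\to0$ therefore gives an
asymptotic expansion of this same function. Such expansions are unique, which
proves~\eqref{eq:limits} and completes the proof of Theorem~\ref{th:smooth}.

For the unit sphere, $\ln\det'=\frac12-4\zeta'(-1)$, where $\zeta$ is the Riemann
zeta function~\cite{OPS}. Restoring $\kappa$, we get for the sphere of radius
$R$
\begin{equation}
\beta\Omega=-4\pi R^2\beta p+\frac13\ln(\kappa R)+2\zeta'(-1)-\frac14
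-\frac12\ln\frac\Gamma{4\pi}-2a+O\big((\kappa R)^{-2}\big).
\end{equation}
With $a=0$, these are the finite-size terms of~\cite{Tellez}. The limits of
large size and of small coupling thus commute, including the constant term.

By~\eqref{eq:conf}, we have
$R\partial_R\ln\Xi=\sum(2-\Gamma z_\alpha^2/2)\langle N_\alpha\rangle$.
Equation~\eqref{eq:response} with $\sigma=1$ and $\lambda=0$ then gives the
finite-size equation of state
\begin{equation}
\sum_\alpha\Big(1-\frac{\Gamma z_\alpha^2}4\Big)\langle N_\alpha\rangle
=\beta p\,|M_R|-\frac\chi{12}+O\big((\kappa R)^{-2}\big).
\end{equation}

\section{Summary and perspectives}

We have proved that the correction $(\chi/6)\ln R$ is exact, on an interval of
couplings, for mixtures of point ions with arbitrary integer valences on any
closed surface. At constant order the shape of the surface enters only through
the determinant of its Laplacian, and all further terms are integrals of
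curvature invariants. For rounded polyhedra we have proved the Cardy--Peschel
formula with central charge $-1$.

The threshold $\Gamma_0$ is small and we have not estimated it. It depends on the
valences and on a lower bound for the fractions $n_\alpha/\bar n$. One expects
the expansion to hold up to the collapse of point charges, which our method
does not reach. Sharp vertices and walls are not covered either. Nor are
incommensurate charges, for which the function $U$ is not periodic and
neutrality imposes several independent constraints. It would also be useful to
compute the constant $a$ beyond its limit at $\Gamma=0$.

\end{document}
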